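\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Singular $(p,q)$-Laplace problems with critical exponent:\\ short proofs by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kumar, R\u adulescu and Sreenadh that
\[
-\Delta_pu-\ba\Delta_qu=\la u^{-\de}+u^{r-1},\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\]
with $1<q<p<r\le p^*$ and $0<\de<1$, is solvable exactly for $\la$ in an interval $(0,\La^*]$. The proof uses one convex minimization problem and one energy inequality. We also give short proofs of their regularity and multiplicity results, and remove the restriction $2n/(n+2)<p<3$ from the critical case. Where their statement requires $\ba$ to be small, we show that the bound on $\ba$ must in general depend on $\la$.

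\medskip
\noindent\textbf{Key words:} $(p,q)$-Laplacian, singular nonlinearity, critical growth, monotone iteration.

\medskip
\noindent\textit{Mathematics Subject Classification:} 35J35, 35J75, 35J92.
\end{abstract}

\section{Introduction}

Three things meet in the problem considered here:\\
(i) the operator has two parts with different homogeneities;\\
(ii) the right-hand side blows up at zero and may grow critically at infinity;\\
(iii) solvability is decided by a single threshold for a parameter.\\
Our first aim is to derive (iii) from convexity. Our second is to obtain two solutions without any regularity theory.

Energies with two growth exponents go back to the work of Marcellini \cite{Mar} and Zhikov \cite{Zh} on elasticity and composite materials. We study the model problem
\[
(P_\la)\qquad -\Delta_pu-\ba\Delta_qu=\la u^{-\de}+u^{r-1},\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
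\]
where $\Om\subset\mathbb R^n$ is a smooth bounded domain, $1<q<p<n$, $p<r\le p^*=np/(n-p)$, $0<\de<1$ and $\la,\ba>0$.

For the Laplacian, the theory of singular equations starts with Crandall, Rabinowitz and Tartar \cite{CRT}. Sun, Wu and Long \cite{SWL} found two solutions for subcritical $r$. Haitao \cite{Ha} and Hirano, Saccon and Shioji \cite{HSS} reached the critical exponent. Giacomoni, Schindler and Tak\'a\v c \cite{GST} treated the $p$-Laplacian. Their critical result restricts $p$, as do the energy expansions of Garc\'\i a Azorero and Peral \cite{GP} on which it builds.

The closest work is that of Kumar, R\u adulescu and Sreenadh \cite{KRS}, who proved the global existence theorem for $(P_\la)$. They show that the threshold is positive by a Nehari manifold analysis, and that it is finite by comparison with an eigenvalue problem. They fill in the interval by Perron's method. They also prove regularity and multiplicity results.

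Papageorgiou and Winkert \cite{PW} studied a related subcritical $(p,q)$-equation, and Dhanya and Pramanik \cite{DP} a mixed local--nonlocal one. These papers use boundary regularity and strong comparison principles. They obtain two solutions up to the threshold, a question treated neither in \cite{KRS} nor here. The critical multiplicity theorem of \cite{DP} also requires $p<3$.

\section{Main results}

Let $X=W^{1,p}_0(\Om)$ with norm $\|u\|=\|\na u\|_p$, and let $X_+$ be its cone of nonnegative functions. Integrals are over $\Om$ unless indicated otherwise. Put
\[
a(\xi)=|\xi|^{p-2}\xi+\ba|\xi|^{q-2}\xi,\qquad \langle Au,\phi\rangle=\int a(\na u)\cdot\na\phi,\qquad f(t)=\la t^{-\de}+t^{r-1}.
\]
A \emph{solution} of $(P_\la)$ is a function $u\in X$, positive a.e., such that $f(u)\phi\in L^1(\Om)$ and $\langle Au,\phi\rangle=\int f(u)\phi$ for all $\phi\in X$. Other singular equations are understood in the same way. We write $d(x)=\operatorname{dist}(x,\partial\Om)$.

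\begin{Theorem}\label{reg}
Every solution $u$ of $(P_\la)$ lies in $L^\infty(\Om)\cap C^{1,s}_{\rm loc}(\Om)$ for some $s\in(0,1)$, and $u\ge\e_\la d$ for some $\e_\la>0$ independent of $u$.
\end{Theorem}

This contains \cite[Theorem 2.1]{KRS}, where the lower bound is a multiple of a $C^1(\overline\Om)$ function vanishing on $\partial\Om$.

For $u\in X_+$ define
\begin{gather*}
\Phi_\la(u)=\frac1p\|u\|^p+\frac\ba q\|\na u\|_q^q-\frac{\la}{1-\de}\int u^{1-\de},\qquad I_\la(u)=\Phi_\la(u)-\frac1r\|u\|_r^r,\\
D_\la(u)=\frac{d}{dt}I_\la(tu)\Big|_{t=1}=\|u\|^p+\ba\|\na u\|_q^q-\la\int u^{1-\de}-\|u\|_r^r .
\end{gather*}
The functional $\Phi_\la$ is strictly convex on $X_+$, and $D_\la$ vanishes at every solution. Let $S$ be the best constant in $S\|u\|_{p^*}^p\le\|u\|^p$. With $\sigma=S|\Om|^{p/p^*-p/r}$ and $\omega=|\Om|^{1-(1-\de)/r}$, H\"older's inequality gives
\begin{equation}\label{sob}
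\sigma\|u\|_r^p\le\|u\|^p,\qquad \int u^{1-\de}\le\omega\|u\|_r^{1-\de}.
\end{equation}
Set
\begin{equation}\label{lam}
\rho=\Big(\sigma\,\frac{p-1+\de}{r-1+\de}\Big)^{\frac1{r-p}},\qquad \la_*=\frac{\sigma\rho^{p-1+\de}-\rho^{r-1+\de}}{\omega}>0,\qquad q_0=p-1+\frac pn .
\end{equation}
The number $\la_*$ does not depend on $\ba$. It equals the constant $\la_*$ of \cite{KRS}, and all the multiplicity intervals of that paper lie in $(0,\la_*)$.

\begin{Theorem}\label{sub}
If $r<p^*$ and $0<\la<\la_*$, then $(P_\la)$ has at least two solutions for every $\ba>0$.
\end{Theorem}

\begin{Theorem}\label{crit}
Let $r=p^*$ and $0<\la<\la_*$. Then $(P_\la)$ has
\begin{enumerate}
\item[(i)] at least one solution for every $\ba>0$;
\item[(ii)] at least two solutions for every $\ba>0$, if $q<q_0$;
\item[(iii)] at least two solutions for $0<\ba<\ba_*(\la)$, with some $\ba_*(\la)>0$, whatever $q\in(1,p)$ is.
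\end{enumerate}
\end{Theorem}

Theorem \ref{sub} and part (i) are \cite[Theorems 2.2 and 2.3]{KRS}. Part (ii) contains \cite[Theorem 2.5]{KRS}, which assumes in addition that $2n/(n+2)<p<3$, $q>p-1$ and $q\ne n(p-1)/(n-1)$. Part (iii) corresponds to \cite[Theorem 2.4]{KRS}. There the bound on $\ba$ is written as if it were independent of $\la$. By (ii) that reading is correct for $q<q_0$. In general it is false, as Proposition \ref{uniq} shows.

The central result is the global existence theorem \cite[Theorem 2.6]{KRS}.

\begin{Theorem}\label{glob}
For every $\ba>0$ and $r\in(p,p^*]$ there is $\La^*\in[\la_*,\infty)$ such that $(P_\la)$ has a solution for $0<\la\le\La^*$ and none for $\la>\La^*$.
\end{Theorem}

Theorems \ref{sub}--\ref{glob} use only the direct method, the Sobolev and Rellich embeddings and, for Theorem \ref{crit}(ii) and (iii), Talenti's extremal function. Most of the tools are classical, and we credit them where they occur. Two steps are, to our knowledge, new. The finiteness of $\La^*$ comes from the same inequality that gives a solution at $\La^*$. The critical energy estimate, Lemma \ref{bubble}, holds for all $p$ and at every nonzero point of $X_+$.

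Section 3 constructs the minimal solution and proves Theorem \ref{reg}. Sections 4 and 5 produce the second solution. Section 6 proves Theorem \ref{glob}, \emph{using only Lemmas \ref{T}--\ref{iter}}, and ends with the example concerning $\ba_*$.

\section{An auxiliary problem and a regularity result}

We freeze the power term and keep the singular term in the convex part of the energy.

\begin{Lemma}\label{T}
For $0\le v\in L^r(\Om)$, the functional $u\mapsto\Phi_\la(u)-\int v^{r-1}u$ has a unique minimizer $T_\la v$ on $X_+$. It is the only solution of
\begin{equation}\label{aux}
Au=\la u^{-\de}+v^{r-1}.
\end{equation}
If $\la\le\mu$ and $v\le w$, then $T_\la v\le T_\mu w$.
\end{Lemma}

\begin{proof}
The functional is continuous, coercive and strictly convex, so it has a unique minimizer $u$. Compare $u$ with $u+t\phi$, where $\phi\in X_+$, and let $t\downarrow0$. Fatou's lemma gives
\[
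\la\int_{\{\phi>0\}} u^{-\de}\phi\le\langle Au,\phi\rangle-\int v^{r-1}\phi .
\]
Hence $u>0$ a.e., and $L\phi=\langle Au,\phi\rangle-\int(\la u^{-\de}+v^{r-1})\phi$ is a linear functional on $X$ that is nonnegative on $X_+$. Differentiating along $tu$ at $t=1$ gives $Lu=0$. For $\phi\in X_+$ and $k>0$ we have $\phi\le ku+(\phi-ku)_+$. Since $a(\xi)\cdot\xi\ge0$,
\[
0\le L\phi\le L\big((\phi-ku)_+\big)\le\int_{\{\phi>ku\}}a(\na u)\cdot\na\phi\longrightarrow0\qquad(k\to\infty).
\]
So $L=0$, which is \eqref{aux}. This step adapts a test function from \cite{SWL}.

Now let $z$ solve $Az=\mu z^{-\de}+w^{r-1}$. Then
\[
0\le\langle Au-Az,(u-z)_+\rangle\le\la\int(u^{-\de}-z^{-\de})(u-z)_+,
\]
which forces $u\le z$. The same argument applies to any two solutions of \eqref{aux} and gives uniqueness.
\end{proof}

Thus the solutions of $(P_\la)$ are exactly the fixed points of $T_\la$.

\begin{Lemma}\label{closed}
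Let $\la_k\to\la>0$, and suppose that both $v_k\ge0$ and $u_k=T_{\la_k}v_k$ converge to $u$ in $L^r(\Om)$. Then $u$ solves $(P_\la)$ and $I_\la(u)\le\liminf I_{\la_k}(u_k)$.
\end{Lemma}

\begin{proof}
For every $w\in X_+$,
\[
\Phi_{\la_k}(u_k)-\int v_k^{r-1}u_k\le\Phi_{\la_k}(w)-\int v_k^{r-1}w .
\]
The choice $w=0$ shows that $(u_k)$ is bounded in $X$, so $u_k\rightharpoonup u$. The gradient terms are weakly lower semicontinuous and all other terms converge. This gives $u=T_\la u$ and the inequality for $I_\la$.
\end{proof}

Next comes the classical monotone iteration \cite{Am}. For its use with singular terms, see \cite{DKS}.

\begin{Lemma}\label{iter}
Assume that either {\rm(a)} $(P_\mu)$ has a solution $z$ for some $\mu\ge\la$, or {\rm(b)} $\la\le\la_*$. Then the sequence $u_0=0$, $u_{k+1}=T_\la u_k$ increases to a solution $u_\la$ of $(P_\la)$, and
\begin{equation}\label{en}
I_\la(u_\la)\le\min_{X_+}\Phi_\la\le0 .
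\end{equation}
In case {\rm(a)} we have $u_\la\le z$, and in case {\rm(b)} we have $\|u_\la\|_r\le\rho$.
\end{Lemma}

\begin{proof}
The sequence is nondecreasing by Lemma \ref{T}. In case (a), induction gives $u_k\le T_\mu z=z$. In case (b), suppose that $\|u_k\|_r\le\rho$ and let $s=\|u_{k+1}\|_r$. Test the equation of $u_{k+1}$ with $u_{k+1}$. By \eqref{sob} and \eqref{lam},
\[
\sigma s^{p-1}-\la\omega s^{-\de}\le\rho^{r-1}\le\sigma\rho^{p-1}-\la\omega\rho^{-\de},
\]
so $s\le\rho$. In both cases $(u_k)$ converges in $L^r(\Om)$ by monotone convergence, and the limit is a solution by Lemma \ref{closed}.

Minimality of $u_{k+1}$ and convexity of $t^r$ give
\[
\Phi_\la(u_{k+1})-\Phi_\la(u_k)\le\int u_k^{r-1}(u_{k+1}-u_k)\le\frac1r\int(u_{k+1}^r-u_k^r).
\]
So $I_\la(u_k)$ is nonincreasing. As $I_\la(u_1)\le\Phi_\la(u_1)=\min\Phi_\la$, Lemma \ref{closed} yields \eqref{en}.
\end{proof}

The rest of this section is not needed for Theorems \ref{sub}--\ref{glob}. We use a differential form of Stampacchia's truncation argument \cite{St}.

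\begin{Lemma}\label{stamp}
Let $1<m<n$, $m^*=nm/(n-m)$, $K>0$ and $0\le u\in L^{m^*}(\Om)$. Suppose that
\[
\|(u-k)_+\|_{m^*}^m\le C_0K^{m^*-1}\int(u-k)_+\qquad\text{for }K\le k\le2K .
\]
Then either $u\le2K$ a.e., or $\int_{\{u>K\}}u^{m^*}\ge c(n,m,C_0)>0$.
\end{Lemma}

\begin{proof}
The function $y(k)=\int(u-k)_+$ is Lipschitz, with $-y'(k)=|\{u>k\}|$ a.e. H\"older's inequality gives $y^m\le C_0K^{m^*-1}y\,(-y')^{m(m^*-1)/m^*}$. If $y(2K)>0$, this reads
\[
-(y^\gamma)'\ge cK^{-m^*/m}\ \text{ on }[K,2K],\qquad \gamma=\frac{m^*-m}{m(m^*-1)}.
\]
Integrating, we find $c'\le K^{m^*-1}y(K)\le\int_{\{u>K\}}u^{m^*}$.
\end{proof}

We also quote Lieberman's interior estimate \cite[Theorem 1.7]{Li}:
\begin{itemize}
\item[(R)] There is $s\in(0,1)$ such that a bounded weak solution of $Au=h\in L^\infty$ in a ball is $C^{1,s}$ in the concentric ball of half the radius. Its norm there is bounded in terms of $n,p,q,\ba$, the radius, $\|u\|_\infty$ and $\|h\|_\infty$.
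\end{itemize}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $K\ge1$ and $k\in[K,2K]$. Testing with $v=(u-k)_+$ gives
\[
S\|v\|_{p^*}^p\le(1+\la)\int u^{p^*-1}v\le C\|v\|_{p^*}^{p^*}+CK^{p^*-1}\int v .
\]
For large $K$ the first term on the right can be absorbed. Since $\int_{\{u>K\}}u^{p^*}\to0$, Lemma \ref{stamp} shows that $u$ is bounded.

On a ball $B_R(y)\subset\Om$ put $\psi=\e(R^{q'}-|x-y|^{q'})$, where $q'=q/(q-1)$. With $\nu=(p-1)/(q-1)>1$,
\[
A\psi=(\e q')^{p-1}(n+\nu-1)|x-y|^{\nu-1}+\ba n(\e q')^{q-1}.
\]
Fix $\e>0$ so small that $A\psi\le\min f$ for all such balls. Testing with $(\psi-u)_+$ gives $u\ge\psi$. By the interior ball condition there is $R_0>0$ such that each $x\in\Om$ lies in such a ball with $R\ge R_0$ and $R-|x-y|=d(x)$. Hence $u\ge\e R_0^{q'-1}d$. Now $f(u)$ is locally bounded, and (R) applies.
\end{proof}

\section{The Nehari manifold}

In Sections 4 and 5 we fix $\la\in(0,\la_*)$, drop the subscript $\la$, and allow $\ba=0$. As in \cite{Ta,HSS,KRS}, we minimize on the outer part of the Nehari manifold. Let
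\[
\cB=\{u\in X_+:\|u\|_r\le\rho\},\qquad N=\{u\in X_+\setminus\cB: D(u)=0\},\qquad \theta=\inf_{\cB}I,\qquad\theta^-=\inf_NI .
\]

\begin{Lemma}\label{ray}
For $u\in X_+\setminus\{0\}$ there is exactly one $\tau(u)>0$ with $\tau(u)u\in N$. The function $t\mapsto I(tu)$ increases on $[\rho/\|u\|_r,\tau(u)]$ and decreases afterwards. The map $\tau$ is continuous.
\end{Lemma}

\begin{proof}
Consider
\[
t^{\de-1}D(tu)=t^{p-1+\de}\|u\|^p+\ba t^{q-1+\de}\|\na u\|_q^q-t^{r-1+\de}\|u\|_r^r-\la\int u^{1-\de}.
\]
Its derivative, divided by $t^{r-2+\de}$, is strictly decreasing. So this function first increases and then decreases to $-\infty$. By \eqref{sob} and \eqref{lam} it is positive at $t=\rho/\|u\|_r$. Hence it has exactly one zero beyond that point, and it changes sign there. The sign change persists under small perturbations of $u$, so $\tau$ is continuous.
\end{proof}

\begin{Lemma}\label{sol}
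If $v\in N$ and $I(v)=\theta^-$, then $v$ solves $(P_\la)$.
\end{Lemma}

\begin{proof}
Let $w\in X_+$, $v_s=v+s(w-v)$ and $t_s=\tau(v_s)$, so that $t_s\to1$ as $s\downarrow0$. For small $s$, Lemma \ref{ray} gives $I(t_sv)\le I(v)\le I(t_sv_s)$. By convexity of $\Phi$ and of $t^r$,
\[
0\le\frac{I(t_sv_s)-I(t_sv)}s\le\Phi(t_sw)-\Phi(t_sv)-t_s^r\int v^{r-1}(w-v).
\]
Letting $s\downarrow0$ we obtain $v=T_\la v$.
\end{proof}

Loss of compactness is measured by
\[
\eta(\ell)=\frac Sp\,\ell^{p/p^*}-\frac{\ell}{p^*},
\]
which increases on $[0,S^{n/p}]$ from $0$ to $\frac1nS^{n/p}$. Note that $\rho^r<S^{n/p}$ when $r=p^*$. The next lemma is the part of Lions' concentration--compactness principle \cite{Lio} that we need. Its proof does not require a.e.\ convergence of gradients.

\begin{Lemma}\label{split}
Let $v_k\in X_+$ converge to $v$ weakly and a.e., with $\|v_k\|_r^r\to\|v\|_r^r+\ell$. Then $\ell\ge0$, $\ell=0$ if $r<p^*$, and
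\[
\liminf I(v_k)\ge I(v)+\eta(\ell).
\]
\end{Lemma}

\begin{proof}
In view of Fatou's lemma, Rellich's theorem and weak lower semicontinuity, it suffices to prove $\liminf\|v_k\|^p\ge\|v\|^p+S\ell^{p/p^*}$ for $r=p^*$. For $M>0$,
\[
\|v_k\|^p=\|\min(v_k,M)\|^p+\|(v_k-M)_+\|^p\ge\|\min(v_k,M)\|^p+S\|(v_k-M)_+\|_r^p .
\]
The functions $v_k^r-(v_k-M)_+^r$ lie between $0$ and $rMv_k^{r-1}$. They are therefore uniformly integrable and converge in $L^1(\Om)$. It follows that $\int(v_k-M)_+^r\to\int(v-M)_+^r+\ell\ge\ell$. Let $k\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{Proposition}\label{att}
The infimum $\theta$ is attained at a nonzero function. The infimum $\theta^-$ is attained if $r<p^*$, and also if $r=p^*$ and
\begin{equation}\label{gap}
\theta^-<\theta+\tfrac1nS^{n/p}.
\end{equation}
\end{Proposition}

\begin{proof}
A minimizing sequence in $\cB$ is bounded in $X$. Along a subsequence Lemma \ref{split} applies with $\ell\le\rho^r$, so $\eta(\ell)\ge0$ and the weak limit attains $\theta$. It is nonzero because $I(t\phi)<0$ for $\phi\in X_+\setminus\{0\}$ and small $t>0$.

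On $N$ we have $I=I-\frac1rD\ge(\frac1p-\frac1r)\|u\|^p-C\|u\|^{1-\de}$. So $\theta^-$ is finite, and we may take a minimizing sequence $(v_k)$ as in Lemma \ref{split}. If $t^r(\|v\|_r^r+\ell)>\rho^r$, then $I(tv_k)\le I(v_k)$ for large $k$ by Lemma \ref{ray}. Hence
\begin{equation}\label{key}
\theta^-\ge I(tv)+\eta(t^r\ell)\qquad\text{whenever }t^r(\|v\|_r^r+\ell)>\rho^r .
\end{equation}
If $\ell=0$, then $\|v\|_r\ge\rho$, and \eqref{key} with $t=\tau(v)$ shows that $\tau(v)v$ attains $\theta^-$.

Suppose that $\ell>0$, so that $r=p^*$, and define $t_0$ by $t_0^r\ell=S^{n/p}$. If $v\ne0$ and $\tau(v)\le t_0$, then \eqref{key} with $t=\tau(v)$ gives $\theta^->I(\tau(v)v)\ge\theta^-$, which is absurd. Otherwise $I(t_0v)\ge\theta$ by Lemma \ref{ray}, and \eqref{key} with $t=t_0$ contradicts \eqref{gap}.
\end{proof}

\section{Multiplicity results}

\subsection{Subcritical case}

\begin{proof}[Proof of Theorem \ref{sub}]
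Lemma \ref{iter}(b) gives a solution in $\cB$. Proposition \ref{att} and Lemma \ref{sol} give one outside $\cB$.
\end{proof}

\subsection{Critical case}

Let $r=p^*$. By \cite{Tal}, a suitable multiple $U$ of $(1+|x|^{p/(p-1)})^{-(n-p)/p}$ satisfies
\[
\int_{\mathbb R^n}|\na U|^p=\int_{\mathbb R^n}U^r=S^{n/p}.
\]
From the formula, $b=\int_{\mathbb R^n}U^{r-1}$ is finite, and $\na U\in L^s(\mathbb R^n)$ for $s>n(p-1)/(n-1)$. This last exponent is less than $q_0$.

We cut the concentrating function at a fixed \emph{height}, instead of a fixed radius as in \cite{GP,KRS}. Its support then shrinks so fast that crude inequalities suffice. Truncation in height is used for the fractional $p$-Laplacian in \cite{MPSY}. The idea of centering at a generic point comes from \cite{BN,Ta}.

\begin{Lemma}\label{bubble}
Assume that $\ba=0$ or $q<q_0$. For every $u\in X_+\setminus\{0\}$ there is $w\in X_+\setminus\{0\}$ such that
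\[
\max_{t\ge0}I(u+tw)<I(u)+\tfrac1nS^{n/p}.
\]
\end{Lemma}

\begin{proof}
Extend $u$ by zero, and fix $h>0$ such that $\{u>h\}$ has positive measure. For small $\e>0$ put
\[
\kappa=\e^{(n-p)/p},\qquad W(x)=\big(\kappa^{-1}U(x/\e)-h\big)_+,\qquad W_y=W(\cdot-y).
\]
Scaling and the inequality $(U-h\kappa)_+^r\ge U^r-rh\kappa U^{r-1}$ give
\begin{equation}\label{b1}
\int_{\mathbb R^n}|\na W|^p\le S^{n/p},\qquad\int_{\mathbb R^n}W^r\ge S^{n/p}-rhb\kappa .
\end{equation}
Since $U(x)\le C|x|^{-(n-p)/(p-1)}$, the function $W$ vanishes for $|x|\ge C\e^{1/p}$. Hence $|\{W>0\}|\le C\e\kappa$. For $n(p-1)/(n-1)<s<q_0$, scaling gives $\int_{\mathbb R^n}|\na W|^s\le C\e^{n-ns/p}=o(\kappa)$. Any smaller power of $|\na W|$ is at most $1+|\na W|^s$. Therefore
\begin{equation}\label{b2}
\int_{\{W>0\}}\big(1+|\na W|^{p-1}+\ba|\na W|^q\big)=o(\kappa).
\end{equation}

For $y\in\Om$ define
\begin{align*}
G(y)&=\int_{\mathbb R^n} uW_y^{r-1}=\kappa\int_{\mathbb R^n}u(y+\e z)\,(U(z)-h\kappa)_+^{r-1}\,dz,\\
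e(y)&=\int_{\{W_y>0\}}\big(|\na u|^p+\ba|\na u|^q+u^r+|\na u||\na W_y|^{p-1}+\ba|\na W_y|^q\big).
\end{align*}
Continuity of translations gives $G/\kappa\to bu$ in $L^1(\Om)$. Fubini's theorem and \eqref{b2} give $e/\kappa\to0$ in $L^1(\Om)$. Along a sequence $\e\to0$ both limits hold a.e. Fix a point $y\in\Om$ at which they hold and $u(y)>h$. For small $\e$ we have $W_y\in X_+\setminus\{0\}$.

On $\{W_y>0\}$ we use $(u+tW_y)^{1-\de}\ge u^{1-\de}$ and
\begin{align*}
|\na u+t\na W_y|^p&\le t^p|\na W_y|^p+C\big(|\na u|^p+t^{p-1}|\na u||\na W_y|^{p-1}\big),\\
|\na u+t\na W_y|^q&\le C\big(|\na u|^q+t^q|\na W_y|^q\big),\\
(u+tW_y)^r&\ge t^rW_y^r+rt^{r-1}uW_y^{r-1}.
\end{align*}
Together with \eqref{b1}, these give for all $t\ge0$
\[
I(u+tW_y)-I(u)\le\Big(\frac{t^p}p-\frac{t^r}r\Big)S^{n/p}+t^rhb\kappa-t^{r-1}G(y)+C(1+t^p)e(y).
\]
The first term on the right has its unique maximum $\frac1nS^{n/p}$ at $t=1$, and the other terms are $O(\kappa)(1+t^r)$. So the right-hand side is largest at a point $t_\e\to1$, and its maximum is at most
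\[
\tfrac1nS^{n/p}-b\,(u(y)-h)\,\kappa+o(\kappa).
\]
Take $w=W_y$ with $\e$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Lemma \ref{iter}(b) gives a solution in $\cB$, which proves (i). By Proposition \ref{att} and Lemma \ref{sol}, it remains to verify \eqref{gap}.

Let $u\in\cB$ and $w\in X_+$ be nonzero. Then $\tau(u)>1$, while $\tau(u+tw)=\tau(w+u/t)/t\to0$ as $t\to\infty$. So the half-line $u+tw$ meets $N$, and
\begin{equation}\label{line}
\theta^-\le\max_{t\ge0}I(u+tw).
\end{equation}
For (ii), let $u$ attain $\theta$ and apply Lemma \ref{bubble}.

For (iii), indicate the dependence on $\ba$ by a superscript. Let $u$ attain $\theta^0$, and take $w$ from Lemma \ref{bubble} with $\ba=0$. As $\ba\downarrow0$, $I^\ba$ decreases to $I^0$, uniformly on bounded sets. Also $I^1(u+tw)\to-\infty$ as $t\to\infty$. Hence, for small $\ba$,
\[
\max_{t\ge0}I^\ba(u+tw)<\theta^0+\tfrac1nS^{n/p}\le\theta^\ba+\tfrac1nS^{n/p},
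\]
and \eqref{line} gives \eqref{gap}.
\end{proof}

\section{Global existence result}

Negative energy is used to reach the threshold in \cite{ABC,Ha,KRS}. The sharper bound \eqref{en} shows in addition that the threshold is finite.

\begin{proof}[Proof of Theorem \ref{glob}]
Let $\La^*$ be the supremum of those $\la$ for which $(P_\la)$ has a solution. By Lemma \ref{iter}, $\La^*\ge\la_*$, and for $0<\la<\La^*$ the solution $u_\la$ exists and is nondecreasing in $\la$. Since $D_\la(u_\la)=0$ and $q<p$, \eqref{en} and \eqref{sob} give
\[
0\ge\min_{X_+}\Phi_\la\ge I_\la(u_\la)-\frac1pD_\la(u_\la)\ge\Big(\frac1p-\frac1r\Big)\|u_\la\|_r^r-\frac{\la\omega}{1-\de}\|u_\la\|_r^{1-\de}.
\]
Write $\la=t^{r-1+\de}$. Then, with constants independent of $\la$,
\begin{equation}\label{two}
\|u_\la\|_r\le C_1t,\qquad\min_{X_+}\Phi_\la\ge-C_2t^r .
\end{equation}
Fix $\phi\in X_+$ with $\frac1{1-\de}\int\phi^{1-\de}=C_2+1$. The inequality $\Phi_\la(t\phi)\ge-C_2t^r$ becomes
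\[
1\le\frac{t^{p-r}}p\|\phi\|^p+\frac{\ba t^{q-r}}q\|\na\phi\|_q^q .
\]
As $r>p>q$, this bounds $t$. So $\La^*<\infty$.

Finally, let $\la_k\uparrow\La^*$. By \eqref{two} and monotone convergence, $u_{\la_k}=T_{\la_k}u_{\la_k}$ converges in $L^r(\Om)$. By Lemma \ref{closed} the limit solves $(P_{\La^*})$.
\end{proof}

\subsection{Final remarks}

We show that $\ba_*$ in Theorem \ref{crit}(iii) cannot in general be chosen independently of $\la$. Nothing above depends on this subsection.

\begin{Proposition}\label{uniq}
Let $\Om$ be the unit ball, $r=p^*$, $p\ge2$ and $q\le p^*-1\le q^*$. For each $\ba>0$, problem $(P_\la)$ has exactly one solution when $\la$ is small enough.
\end{Proposition}

The triples $(n,p,q)=(4,2,1.75)$ and $(4,3,2.95)$ satisfy the hypotheses. They fall under cases (i) and (ii) of \cite[Theorem 2.4]{KRS}, respectively.

We need Brock's continuous Steiner symmetrization \cite[Theorems 6.1 and 6.2]{Br}, in the form recalled in \cite[Section 2]{CWZ}. Put $E(u)=\frac1p\|u\|^p+\frac\ba q\|\na u\|_q^q$.
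\begin{itemize}
\item[(S)] Let $u$ be Lipschitz, positive and $C^1$ in the unit ball $\Om$, and zero on $\partial\Om$. Its symmetrizations $u^t\in X_+$ in any direction are equimeasurable with $u$, and satisfy $|u^t-u|\le Ct$ and $E(u^t)\le E(u)$. Suppose that $E(u^t)-E(u)=o(t)$ as $t\downarrow0$ in every direction. Then $\{x\in\Om:\na u\ne0\}$ is a disjoint union of open annuli, on each of which $u$ is radially decreasing about the center of the annulus.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{uniq}]
Existence follows from Lemma \ref{iter}. Let $u$ be any solution, and put $g(z)=z^{p-1}+\ba z^{q-1}$.

\emph{Step 1: $u$ is radial.} By Theorem \ref{reg}, $f(u)\le Cd^{-\de}$. The radial solution of $A\psi=Cd^{-\de}$ with zero boundary values is Lipschitz, by direct integration. So comparison gives $u\le\psi\le C'd$. Applying (R) to $z\mapsto u(x+d(x)z)/d(x)$ on $|z|<\frac12$ shows that $u$ is Lipschitz.

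Since $u=T_\la u$ and $r\ge2$, equimeasurability and Taylor's formula give
\[
0\ge E(u^t)-E(u)\ge\int u^{r-1}(u^t-u)\ge\frac1r\int\big((u^t)^r-u^r\big)-Ct^2=-Ct^2 .
\]
So (S) applies. On a sphere $\partial B_s$ inside one of the annuli and concentric with it, $|\partial B_s|\,g(|\na u|)=\int_{B_s}f(u)$. Hence $|\na u|$ stays away from zero near the outer sphere of the annulus. A point of that sphere lying in $\Om$ would then belong to another annulus, contrary to disjointness. So the outer sphere is $\partial\Om$, there is only one annulus, and $u$ is radial.

\emph{Step 2: a Pohozaev inequality on level sets.} Write $u=u(s)$ and $z=-u'$. Then $s^{n-1}g(z)=\int_0^st^{n-1}f(u)\,dt$, so $z$ is positive and $C^1$ on $(0,1)$. Let $F'=f$ and $H(z)=\frac{p-1}pz^p+\ba\frac{q-1}qz^q$. For $0<k<u(0)$ set
\[
P(s)=s^n\big(H(z)+F(u)-F(k)\big)-\frac nr\,s^{n-1}(u-k)g(z).
\]
The equation gives
\[
P'(s)=ns^{n-1}\Big(F(u)-F(k)-\frac1r(u-k)f(u)-\ba\Big(\frac1q-\frac1p\Big)z^q\Big).
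\]
Moreover $P(0)=0$, and $P\ge0$ at the radius where $u=k$. With $v=(u-k)_+$ we obtain
\begin{equation}\label{poh}
\ba\Big(\frac1q-\frac1p\Big)\|\na v\|_q^q\le\int_{\{u>k\}}\Big(\frac{\la}{1-\de}(u^{1-\de}-k^{1-\de})+\frac kr(u^{r-1}-k^{r-1})\Big).
\end{equation}
This is trivially true for $k\ge u(0)$ as well.

\emph{Step 3: uniqueness.} From now on constants do not depend on $\la$ or $u$. Letting $k\downarrow0$ in \eqref{poh} and using Sobolev's inequality gives $\|u\|_{q^*}^{q-1+\de}\le C\la$.

Define $K$ by $(2K)^{r-1+\de}=\la\de/(r-1)$, so that $f$ is strictly decreasing on $(0,2K]$. For $k\in[K,2K]$, \eqref{poh} gives
\[
\|v\|_{q^*}^q\le CK^{r-1}\int v+CK\int v^{r-1}.
\]
For small $\la$ we have $\|v\|_{q^*}\le1$, and then $\int v^{r-1}\le C\|v\|_{q^*}^q$ because $q\le r-1\le q^*$. Since $K\to0$ as $\la\to0$, the last term can be absorbed. Also $K^{r-1}\le K^{q^*-1}$. Lemma \ref{stamp} with $m=q$ now shows that every solution satisfies $u\le2K$ once $\la$ is small. For two solutions $u_1,u_2$,
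\[
0\le\langle Au_1-Au_2,u_1-u_2\rangle=\int\big(f(u_1)-f(u_2)\big)(u_1-u_2),
\]
and strict monotonicity of $f$ on $(0,2K]$ gives $u_1=u_2$.
\end{proof}

\end{document}
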